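# A short proof that Dowlin's spectral sequence is a link invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tripp and Winkeler that the pages $E_k$, $k\ge2$, of Dowlin's spectral sequence are link invariants. We write Dowlin's complex as an additive functor of a complex of bimodules, and show with one divided difference that its homology vanishes on one particular bimodule. Invariance then follows from relations on two and three strands. The proof applies to every diagram for which the complex is defined.

## 1. Introduction

Dowlin [D] associates filtered complexes $C(D)=C_2^-(D)$ and $\widehat C(D)=\widehat C_2(D)$ to each partially singular closed braid $D$ in a class $\mathcal D^{\mathcal R}$. We call these diagrams *regular*. The diagram represents the link $\operatorname{sm}(D)$ obtained by replacing each singular vertex by a cap and a cup. Up to mirroring, the spectral sequence of $\widehat C(D)$ runs from reduced Khovanov homology (pointed Khovanov homology, for links) to knot Floer homology.

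Tripp and Winkeler [TW] proved that all pages from $E_2$ on are link invariants. Theirs is the only earlier proof I know. They attach a regular diagram $I_n(\beta)$ to each braid $\beta$, construct maps for three kinds of MOY move, and simplify a cube of resolutions for each move in Markov's theorem. Stabilization and conjugation are the hard cases: each needs a chain of MOY moves across a region that grows with $n$.

We prove the following form of their theorem.

**Theorem.** *Let $D,D'$ be regular diagrams such that $\operatorname{sm}(D)$ and $\operatorname{sm}(D')$ are isotopic as unoriented links. For any choices of basepoints, the spectral sequences of $\widehat C(D)$ and $\widehat C(D')$ are isomorphic from $E_2$ on, up to overall grading shifts. The same holds for $C(D)$ and $C(D')$.*

**What is new.** The proof covers all regular diagrams, not only the family $I_n(\beta)$. It is simpler for three reasons.

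1. The non-local relations are handled once. They only kill torsion, so every bimodule map respects them (§3). The same argument turns regularity into a connectivity condition.
2. The one acyclicity statement behind the local moves follows from a divided difference (Lemma 6).
3. No cube is computed for Markov stabilization or conjugation. We check four local relations (Proposition 7), and the rest is an argument about words and tangles (§6).

From [D] and [TW] we use only the definition of the complex. In particular, we do not use the identification of any page with Khovanov or Floer homology. The outside inputs are Hochster's theorem and the standard presentations of tangles and of Temperley–Lieb diagrams. They are stated where they are used.

**Credit.** Relations indexed by sets of vertices come from [OS]. Gilmore [G] described the non-local ideal as an ideal quotient in the twisted setting, and [BPRW] relates that setting to Soergel bimodules. The bimodules and complexes below, and the decomposition in Lemma 6, are those of Soergel [S] and Rouquier [R]. Lemma 4 is the exclusion of a variable from [KR]; it corresponds to vertex relabeling and MOY I in [TW]. The braid relation is deduced by Kauffman's trick, as in [BN].

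## 2. The complex

A *diagram* $D$ on $n$ strands is the closure of a word in the following letters, with $1\le i<n$:

- crossings $\sigma_i^{\pm1}$;
- *free* singular vertices $e_i$;
- *fixed* singular vertices $e_i^\circ$.

Dowlin's diagrams are those without free vertices, while [TW] allows both kinds. Words are read from bottom to top, and we often write a word for its closure. The leftmost strand is outermost and carries a decorated edge. Bivalent vertices will only identify two variables, so we add them at will and assume that every circle has a vertex.

Let $R=\mathbb Q[U_a]$, with one variable for each edge. At a four-valent vertex $v$, let $a,b$ be the left and right outgoing edges, and $c,d$ the left and right incoming edges. Put
$$L(v)=U_a+U_b-U_c-U_d,\qquad L^+(v)=U_a+U_b+U_c+U_d.$$
Let $K_v$ be the free module on $\theta_0,\theta_1$, with $d_0\theta_1=L(v)\theta_0$ and $d_0\theta_0=L^+(v)\theta_1$.

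A *resolution* $S$ of $D$ replaces each crossing by a free vertex or by the oriented smoothing. The *non-local ideal* $N(S)$ has a generator $\prod_{\rm out}U_a-\prod_{\rm in}U_a$ for each disc transverse to $S$ that does not contain the decorated edge. The products run over the points where $S$ leaves and enters the disc. Set
$$Q(S)=R\big/\big(N(S)+(L(v):v\text{ free})\big),\qquad C(S)=Q(S)\otimes\bigotimes_{v\text{ fixed}}K_v .$$
The diagram is *regular* if every resolution $S$ is connected and the $L(v)$, for $v$ free in $S$, form a regular sequence on $R/N(S)$.

For regular $D$, the complex $C(D)=\bigoplus_S C(S)$ has differential $d_0+d_1$, where $d_1$ is the signed sum of the edge maps. At a positive crossing, the edge map goes from the singular to the smooth resolution and sends $1\mapsto1$. At a negative crossing it goes the other way and sends $1\mapsto U_b-U_c$. We use Koszul signs throughout; other sign assignments give isomorphic complexes.

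The complex is filtered by the cube degree $h$, which $d_0$ preserves and $d_1$ raises by one. Thus $E_1=\bigoplus_S H(C(S),d_0)$. There is also a relative grading $q-h$, where each variable contributes $-2$ to $q$ and each singular vertex contributes $+1$. All our comparison maps are homogeneous for this grading.

Finally, choose a *basepoint* edge $a$ on each component of $\operatorname{sm}(D)$. Then $\widehat C(D)$ is the tensor product of $C(D)$ with the complexes $R\xrightarrow{U_a}R$, whose arrows have cube degree one.

A *weak equivalence* is a map of double complexes, possibly shifting degrees, that is an isomorphism on $E_2$. It is then an isomorphism on all later pages. If it commutes with the basepoint variables, it also gives a weak equivalence of the complexes $\widehat C$. This is because $E_1(\widehat C)$ is the iterated cone of those variables on $E_1(C)$.

## 3. The non-local relations only kill torsion

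We use two standard facts.

- (Hochster [H]; [BH, Theorem 6.3.5].) Let $M$ be a finitely generated submonoid that generates a lattice $\Lambda$. Suppose that $\alpha\in\Lambda$ lies in $M$ whenever a positive multiple of $\alpha$ does. Then $\mathbb Q[M]$ is Cohen–Macaulay of dimension $\operatorname{rk}\Lambda$.
- ([BH, §2.1].) In a Cohen–Macaulay algebra generated by finitely many elements of degree one, $s$ linear forms are a regular sequence, in any order, exactly when dividing by them lowers the dimension by $s$.

Let $S$ be a connected resolution, with vertex set $\mathsf V$ and edge set $\mathsf E$. For $W\subset\mathsf V$ put
$$\kappa(W)=\prod_{a\text{ leaves }W}U_a-\prod_{a\text{ enters }W}U_a .$$
For a function $f$ on $\mathsf V$, put $(\nabla f)(a)=f(\text{tail of }a)-f(\text{head of }a)$.

**Lemma 1.** *The $\kappa(W)$ generate $N(S)$, and $R/N(S)$ is Cohen–Macaulay of dimension $|\mathsf E|-|\mathsf V|+1$.*

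*Proof.* The relation of a disc is a multiple of $\kappa(W)$, where $W$ is the set of vertices inside it.

Conversely, $\kappa(W)=-\kappa(\mathsf V\setminus W)$, and $\kappa(W)$ lies in the ideal generated by the relations of the connected components of $W$. Passing to components of $W$, and then to components of the complement, we may assume that both $W$ and its complement are connected. Exchanging them if necessary, we may assume that the decorated edge does not have both ends in $W$.

Take a thin neighbourhood of the subgraph on $W$. The rest of $S$ is connected and contains part of the decorated edge, so it lies in the unbounded complementary region. Filling the holes of the neighbourhood gives a disc with relation $\kappa(W)$. This proves the first claim.

Let $M$ be the image of $\mathbb N^{\mathsf E}$ in the lattice $\mathbb Z^{\mathsf E}/\nabla\mathbb Z^{\mathsf V}=H^1(S;\mathbb Z)$. The kernel of $R\to\mathbb Q[M]$ contains every $\kappa(W)$. It is spanned by the binomials $U^{\alpha+\nabla f}-U^\alpha$, where we may take $f\ge0$. For $t=0,1,\dots$, the vector $\alpha_t=\alpha+\nabla\min(f,t)$ lies coordinatewise between $\alpha$ and $\alpha+\nabla f$, so it is nonnegative. Moreover, $U^{\alpha_{t+1}}-U^{\alpha_t}$ is a multiple of $\kappa(\{f>t\})$. Hence $R/N(S)=\mathbb Q[M]$.

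If a positive multiple of the class of $\alpha\in\mathbb Z^{\mathsf E}$ lies in $M$, then $\alpha+\nabla f\ge0$ for some rational $f$. Then also $\alpha+\nabla\lfloor f\rfloor\ge0$. So Hochster's theorem applies. ∎

A *rewiring* of a diagram is a graph obtained by splitting each crossing and each free vertex into two bivalent vertices. The incoming edges may be paired with the outgoing edges in either way. The *vertex relation* at a vertex says that the product of the incoming variables equals the product of the outgoing ones. The vertex relations of $S$ lie in $N(S)$, and they generate it once all variables are inverted.

**Proposition 2.** *A diagram is regular if and only if all its rewirings are connected. In that case each $U_a$ is a nonzerodivisor on each $Q(S)$.*

*Proof.* Let $S$ be a connected resolution with $r$ fixed and $s$ free vertices. By Lemma 1, $\dim R/N(S)=r+s+1$.

For a rewiring $G$ of $S$, let $X_G\subset\mathbb C^{\mathsf E}$ be the zero set of its vertex relations. At a free vertex, the vertex relation and $L(v)=0$ together say that $\{U_a,U_b\}=\{U_c,U_d\}$. So the variety of $Q(S)$ lies in $\bigcup_G X_G$, and the two agree inside the torus $(\mathbb C^*)^{\mathsf E}$. Since $G$ has $r$ more edges than vertices, the part of $X_G$ in the torus has dimension $b_1(G)=r+b_0(G)$.

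Suppose that $G$ is connected. Consider the points of $X_G$ that vanish on exactly a given nonempty set $Z$ of edges. Let $\mathsf V_Z$ be the set of vertices of $G$ meeting $Z$. If such points exist, each vertex of $\mathsf V_Z$ has an outgoing edge in $Z$, so $|Z|\ge|\mathsf V_Z|$. The relations at the other vertices are independent character equations on $(\mathbb C^*)^{\mathsf E\setminus Z}$, because the kernel of $\nabla$ consists of the constants. These points therefore form a set of dimension at most $r-|Z|+|\mathsf V_Z|\le r$.

If all rewirings of $D$ are connected, then every resolution $S$ is connected, and we have shown that
$$\dim Q(S)=r+1,\qquad \dim Q(S)/(U_a)\le r .$$
Hence the forms $L(v)$ at the free vertices, followed by $U_a$, are a regular sequence.

If some rewiring is disconnected, take the resolution $S$ in which every crossing is singular. Either $S$ is disconnected or $\dim Q(S)\ge r+2$. In both cases $D$ is not regular. ∎

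It follows that regularity is preserved by fixing a free vertex, by inserting a fixed vertex, and by passing from $w$ on $n$ strands to $we_n^\circ$ on $n+1$ strands.

Call a word of fixed letters in which every index $1,\dots,n-1$ occurs an *anchor*. An anchor is a connected graph into which every strand runs. Hence **every word containing an anchor as a consecutive subword is regular**.

### Bimodules

Let $P=\mathbb Q[x_1,\dots,x_n]$. Let $P_i$ be the subring of polynomials symmetric in $x_i,x_{i+1}$. Let $P_i^\circ\subset P_i$ be generated by $x_ix_{i+1}$ and the $x_k$ with $k\ne i,i+1$. Define $P$-bimodules
$$B_i=P\otimes_{P_i}P,\qquad B_i^\circ=(P\otimes_{P_i^\circ}P)\otimes K_v .$$
The left factor carries the incoming variables of the vertex $v$, and the right factor the outgoing ones.

Let $m:B_i\to P$ be multiplication. Let $\delta:P\to B_i$ be the bimodule map with $\delta(1)=1\otimes x_{i+1}-x_i\otimes1$. To the letters $e_i,e_i^\circ,\sigma_i,\sigma_i^{-1}$ assign, respectively,
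$$B_i,\qquad B_i^\circ,\qquad T_i=[B_i\xrightarrow{m}P],\qquad T_i^{-1}=[P\xrightarrow{\delta}B_i].$$
Let $T(w)$ be their tensor product along the word $w$. Juxtaposition denotes $\otimes_P$.

For a bimodule $X$, define $\operatorname{tr}X$ as follows: identify the left and right actions of $P$, then divide by the elements killed by a power of $u=x_1\cdots x_n$. This is an additive functor.

**Corollary 3.** *If $w$ is regular, then $C(w)=\operatorname{tr}T(w)$.*

*Proof.* Identifying the two actions on $T(w)$ reproduces the definition of $C(w)$, with the vertex relations in place of $N(S)$. Let $Q'(S)$ be the resulting ring. In $Q'(S)$, the product of the $n$ variables at any height equals $u$, so every edge variable divides $u$. Hence $Q'(S)\to Q(S)$ becomes an isomorphism when $u$ is inverted. By Proposition 2, $Q(S)$ has no $u$-torsion. So the kernel is exactly the $u$-power torsion. ∎

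## 4. Fixed vertices and basepoints

Let $\rho:B_i^\circ\to B_i$ be the quotient map with $\theta_0\mapsto1$ and $\theta_1\mapsto0$.

**Lemma 4.** *Let $w$ be a regular word on $n$ strands.*

*(a) If $w'$ is obtained from $w$ by fixing some free vertices, then $\rho:C(w')\to C(w)$ is an isomorphism on $E_1$.*

*(b) There is a map $C(we_n^\circ)\to C(w)$ that is an isomorphism on $E_1$.*

*Both maps commute with all edge variables of $w$.*

*Proof.* Consider a complex $M\otimes K_v$ in which $L(v)$ acts injectively on $M$. Its projection to $(M/L(v)M)\theta_0$ has kernel $M\theta_1\oplus d_0(M\theta_1)$. This kernel is acyclic, since $d_0$ is injective on $M\theta_1$. The same holds with $L^+(v)$ in place of $L(v)$ and with $\theta_0,\theta_1$ exchanged. We apply this in each resolution; the projections commute with the edge maps.

For (a), treat one vertex at a time. Injectivity of $L(v)$ is part of the definition of regularity.

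For (b), the new strand is a loop at the new vertex $v$. Its variable $t$ occurs in no $\kappa(W)$, so by Lemma 1 the new ring is $Q(S)[t]$. In this ring $L(v)=0$ and $L^+(v)=2(t+U_a)$, where $a$ is the adjacent old edge. Thus $L^+(v)$ is injective, with quotient $Q(S)$. ∎

**Lemma 5.** *Let $D$ be regular. At each singular vertex of $D$, both $U_a+U_b$ and $U_c+U_d$ act as zero on $E_1(C(D))$. The spectral sequence of $\widehat C(D)$ is independent of the basepoints from $E_1$ on.*

*Proof.* By Lemma 4(a), we may assume that all singular vertices are fixed. On $K_v$, the maps $\theta_0\mapsto\theta_1$ and $\theta_1\mapsto\theta_0$, each zero on the other generator, are null-homotopies of $L(v)$ and $L^+(v)$. Taking half the sum and half the difference proves the first claim.

At a crossing, both $m\delta$ and $\delta m$ are multiplication by $U_b-U_c=U_d-U_a$. So the reverse of the edge map is a null-homotopy of this element, of cube degree $-1$.

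Thus, for consecutive edges $a,a'$ along $\operatorname{sm}(D)$, we have $U_a\mp U_{a'}=d\chi+\chi d$, where $\chi$ is $R$-linear and lowers the cube degree by at most one. The map $(\xi,\xi')\mapsto(\xi,\xi'-\chi\xi)$ is an $R$-linear isomorphism from the cone of $U_a$ to the cone of $\pm U_{a'}$. It and its inverse are filtered, because the second copy of $C(D)$ is shifted up by one. So we can move the basepoints one at a time. ∎

Write $\mathcal E(D)$ for the isomorphism classes of the spectral sequences of $C(D)$ and $\widehat C(D)$, from $E_2$ on and up to shifts. The two operations in Lemma 4 preserve $\mathcal E$.

Every modification below replaces a tangle without closed components by an isotopic one. We put the basepoints outside that tangle, so their variables commute with all maps used. It therefore suffices to find weak equivalences for $C$.

## 5. The local relations

Throughout this section $|i-j|=1$. We have $P=P_i\oplus x_{i+1}P_i$. Let $\partial:P\to P_i$ take the coefficient of $x_{i+1}$. This is the divided difference, with $\partial x_{i+1}=1$ and $\partial x_i=-1$.

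Let $M=P\otimes_AP$ for a subring $A\subset P_i$. Then $B_iM=P\otimes_{P_i}P\otimes_AP$. Decomposing the middle factor gives a split exact sequence of bimodules
$$0\to M\xrightarrow{\ \eta\ }B_iM\xrightarrow{\ \partial\ }M\to0, \tag{1}$$
where $\eta(f\otimes f')=f\otimes1\otimes f'$ and $\partial(f\otimes g\otimes f')=f\,\partial(g)\otimes f'$. This also works for $M=B_i^\circ$, whose differential involves the incoming variables only through $x_i+x_{i+1}\in P_i$. For $M=B_i$,
$$(m\otimes1)\eta=(1\otimes m)\eta=\partial(\delta\otimes1)=\mathrm{id}. \tag{2}$$
For $M=B_i$ or $B_i^\circ$, define
$$\pi=\partial\circ(1\otimes m\otimes1):B_iB_jM\to M .$$

Fix a word $y$ containing an anchor. For a bimodule $X$ that is a direct summand of a sum of products of the $B_k$, put
$$H(X)=H\big(\operatorname{tr}(X\,T(y)),d_0\big).$$
This is an additive functor. For any word $w$ in crossings and free vertices, $wy$ is regular. By Corollary 3, the complex $E_1(C(wy))$ is obtained by applying $H$ to each term of $T(w)$.

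**Lemma 6.** *The map $H(\pi):H(B_iB_jB_i)\to H(B_i)$ is an isomorphism.*

*Proof.* We first recall Soergel's decomposition. The map $\iota=(1\otimes\delta\otimes1)\eta$ satisfies $\pi\iota=\partial(x_{j+1}-x_j)=-1$. So $B_iB_jB_i=\operatorname{im}\iota\oplus\ker\pi$.

Let $O$ be the subring of $B_iB_jB_i$ generated by the two outer copies of $P$. It lies in $\ker\pi$, since $\partial1=0$. The word $e_ie_je_i$ has three internal edges. By the relations at the two vertices $e_i$, their variables agree up to sign modulo $O$, and each is a root of a monic quadratic over $O$. Also $\iota(1\otimes1)$ is, up to sign and modulo $O$, one of these variables. Hence $B_iB_jB_i=O+\operatorname{im}\iota$, and so $\ker\pi=O$.

Now $O$ is a quotient of
$$Y=P\otimes_{P_i\cap P_j}P .$$
As a left $P$-module, $Y$ is free of rank $6$, and $\ker\pi$ has rank $8-2=6$. Thus $\ker\pi\cong Y$. By symmetry, $Y$ is also a summand of $B_jB_iB_j$.

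It remains to show that $H(Y)=0$. Let $\ell$ be multiplication by $x_j+x_{j+1}$ between the two factors of $B_iY$. The bimodule $B_iY$ is a summand of $B_iB_jB_iB_j$, compatibly with $\ell$, and there $\ell$ is $U_c+U_d$ at the second vertex. So $H(\ell)=0$ by Lemma 5. On the other hand, the composite
$$Y\xrightarrow{\ \eta\ }B_iY\xrightarrow{\ \ell\ }B_iY\xrightarrow{\ \partial\ }Y$$
is multiplication by $\partial(x_j+x_{j+1})=\pm1$. Hence $H(Y)=0$. ∎

Let $\equiv$ be the congruence on words in $\sigma_i^{\pm1},e_i$ generated by commuting letters whose indices differ by at least two, by $e_ie_je_i\equiv e_i$, and by the following four relations and their reversals:
$$\sigma_ie_i\equiv e_i,\qquad \sigma_i^{-1}\sigma_i\equiv1,\qquad \sigma_i\sigma_je_i\equiv e_je_i,\qquad \sigma_i\sigma_j\sigma_i\equiv\sigma_j\sigma_i\sigma_j .$$

**Proposition 7.** *If $y$ contains an anchor and $w\equiv w'$, then $\mathcal E(wy)=\mathcal E(w'y)$.*

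*Proof.* After rotating the word and enlarging $y$, we may assume that $w,w'$ are the two sides of one relation. Distant commutation does not change the diagram, and $e_ie_je_i\equiv e_i$ is Lemma 6.

Call a complex of bimodules *negligible* if applying $H$ termwise makes it exact. Contractible complexes are negligible, and so is the cone of $\pi$. In a termwise split short exact sequence, if the subcomplex or the quotient is negligible, then the map between the other two complexes gives a weak equivalence.

By (2), each of the first three complexes below has a contractible subcomplex $Z=[\eta B_i\to B_i]$ that ends in its last term. We identify $B_iB_i/\eta B_i$ with $B_i$ using (1).

*The relation $\sigma_ie_i\equiv e_i$.* The quotient of $T_iB_i=[B_iB_i\to B_i]$ by $Z$ is $B_i$.

*The relation $\sigma_i^{-1}\sigma_i\equiv1$.* The quotient of $T_i^{-1}T_i=[B_i\to B_iB_i\oplus P\to B_i]$ by $Z$ is $[B_i\to B_i\oplus P]$. Its component $B_i\to B_i$ is the identity by (2). So it contains $P$ as a subcomplex with contractible quotient.

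*The relation $\sigma_i\sigma_je_i\equiv e_je_i$.* We have
$$T_iT_jB_i=\Big[B_iB_jB_i\longrightarrow B_jB_i\oplus B_iB_i\xrightarrow{(-m\otimes1,\ m\otimes1)}B_i\Big].$$
The map $\gamma=(\mathrm{id},\ \eta\circ(m\otimes1))$ from $B_jB_i$ to the middle term is a chain map by (2). The quotient by $\operatorname{im}\gamma\oplus Z$ is the cone of $\pi$. So $\gamma$ gives a weak equivalence.

*The braid relation.* The complex $T_iT_jT_i$ is the cone of $1\otimes1\otimes m:T_iT_jB_i\to T_iT_j$. Precomposing with $\gamma$ changes the cone by a weak equivalence. By (2), the new cone is isomorphic to
$$B_iB_j\oplus B_jB_i\longrightarrow B_j\oplus B_i\xrightarrow{(-m,\ m)}P,$$
where each of the four components of the first arrow applies $m$ to one factor. Exchanging $i$ and $j$ changes only the sign of the last arrow, so it gives an isomorphic complex.

Reversing the order of all tensor factors preserves $m$, $\delta$ and $\pi$. The same arguments therefore prove the reversed relations. ∎

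The next lemma lets us create an anchor in any regular diagram.

**Lemma 8.** *If $e_i^\circ w$ is regular, then $\mathcal E(e_i^\circ e_j^\circ e_i^\circ w)=\mathcal E(e_i^\circ w)$.*

*Proof.* Both diagrams are regular. By Corollary 3, the composite
$$B_i^\circ B_j^\circ B_i^\circ\xrightarrow{\rho\otimes\rho\otimes1}B_iB_jB_i^\circ\xrightarrow{\ \pi\ }B_i^\circ$$
induces a map between their complexes. We show that it is an isomorphism on $E_1$.

This can be checked in each resolution, so assume that $w$ has no crossings. The map commutes with the maps $\rho$ at the vertices of $w$. By Lemma 4(a), we may therefore assume that all letters of $w$ are fixed. Since its closure is connected, $y=e_i^\circ w$ is now an anchor.

The first arrow then induces an isomorphism by Lemma 4(a). By Lemma 6, so does $\pi\otimes1:B_iB_jB_iB_i^\circ\to B_iB_i^\circ$. Write the copy of $P$ between $B_i$ and $B_i^\circ$ as $P_i\oplus x_{i+1}P_i$. This exhibits $\pi\otimes1$ as the direct sum of two copies of the second arrow, which therefore also induces an isomorphism. ∎

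For a word $w$ in $\sigma_i^{\pm1},e_i$ on $n$ strands, define
$$\Psi(w)=\mathcal E(wz_n),\qquad z_n=e_n^\circ\cdots e_2^\circ e_1^\circ e_2^\circ\cdots e_n^\circ .$$
The word $z_n$ is an anchor on $n+1$ strands.

**Proposition 9.** *If $D$ is regular and $w$ is its word with all vertices made free, then $\mathcal E(D)=\Psi(w)$. On words containing at least one letter $e_i$, the function $\Psi$ satisfies:*

*(i) $\Psi(w)=\Psi(w')$ if $w\equiv w'$;*

*(ii) $\Psi(w_1w_2)=\Psi(w_2w_1)$;*

*(iii) $\Psi(we_n)=\Psi(w)$, where $w$ has $n$ strands and $we_n$ has $n+1$.*

*Proof.* Append $e_n^\circ$ to $D$ by Lemma 4(b). Expand it to $z_n$ by repeated use of Lemma 8. Then free the original vertices by Lemma 4(a). This proves the first claim.

Property (i) is Proposition 7. By repeated use of $e_i\equiv e_ie_je_i$, any one letter $e_i$ can be replaced by a word of singular letters involving every index. Fixing those letters gives a regular diagram $D$ with $\Psi(w)=\mathcal E(D)$. Now (ii) holds because rotation does not change the closure; the position of the decorated edge is irrelevant by Lemma 1. Property (iii) follows from Lemma 4(b) and the first claim. ∎

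## 6. From words to links

This section involves no homological algebra. Let $[w]$ be the unoriented tangle obtained from $w$ by reading each $e_i$ as a cap followed by a cup.

**Proposition 10.** *Let $\Psi$ be any function on words containing a letter $e_i$ that satisfies (i)–(iii). Then $\Psi(w)$ depends only on the unoriented link obtained by closing $[w]$.*

A *sliced diagram* $f:k\to l$ is a product, read from bottom to top, of slices $\sigma_i^{\pm1}$, $\cap_i$ and $\cup_i$. Each slice acts at positions $i,i+1$. Let $\bar f$ be its upside-down version, obtained by reversing the product and exchanging caps with cups. We use two classical facts.

**(TL)** Two words in the $e_i$ whose diagrams have no closed loops and join the same pairs of endpoints are related by distant commutation and $e_ie_{i\pm1}e_i=e_i$. This is the loop-free case of the Jones–Kauffman presentation; see [BDP].

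**(T)** Two sliced diagrams represent isotopic unoriented tangles if and only if they are related by the following moves and their upside-down versions [T, FY]:

- exchanging the heights of two crossings, caps or cups that lie side by side;
- cancelling a zigzag $\cup_i\cap_{i\pm1}$;
- the slide $\sigma_i^{\pm1}\cap_{i+1}\leftrightarrow\sigma_{i+1}^{\mp1}\cap_i$;
- the twist $\sigma_i^{\pm1}\cap_i\leftrightarrow\cap_i$, and the relations of the braid group.

*Proof of Proposition 10.* We extend $\Psi$ to all tangles, and then close their strands one at a time.

**Step 1: encoding tangles as words.** The idea is to store unused cups on the right. For a sliced diagram $f$, define words $f^\sharp$ and $f^\flat$ by keeping the crossings and substituting as follows. Here $k$ is the larger of the two widths of the slice.

| slice | $\sharp$ | $\flat$ |
|---|---|---|
| $\cap_i$ | $e_ie_{i+1}\cdots e_{k-1}$ | $e_ie_{i+1}\cdots e_{k-2}$ |
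| $\cup_i$ | $e_{k-2}e_{k-3}\cdots e_i$ | $e_{k-1}e_{k-2}\cdots e_i$ |

The words $\cap_{k-1}^\flat$ and $\cup_{k-1}^\sharp$ are empty. Note that $f^\flat$ is the reversal of $\bar f^{\,\sharp}$.

Take $n$ larger than all widths that occur, and of the same parity. Put $q_k=e_{k+1}e_{k+3}\cdots e_{n-1}$. Let $u_k:k\to n$ be the tangle that adds cups side by side on the right, so that $[q_k]=\bar u_ku_k$. For $f:k\to l$,
$$u_k[f^\sharp]=fu_l,\qquad q_kf^\sharp\equiv f^\flat q_l. \tag{3}$$
It suffices to check these on one slice. There the first is the straightening of zigzags, and the second is distant commutation.

We claim that
$$q_kf^\sharp\equiv q_kg^\sharp\quad\text{if $f,g:k\to l$ are isotopic and $n$ is large.} \tag{4}$$
The second identity in (3) moves $q_k$ to any height. So we may assume that $f,g$ are the two sides of one move in (T). That identity and reversal of words also show that (4) for $f,g$ implies (4) for $\bar f,\bar g$.

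Moves without crossings follow from (TL), since $[q_kf^\sharp]=\bar u_kfu_l$. The twist, the braid group relations, and the exchange of a cap with a crossing on its left are immediate from the definition of $\equiv$.

For the two remaining moves we use, for $|i-j|=1$,
$$\sigma_i^{\pm1}e_j\equiv\sigma_j^{\mp1}e_ie_j . \tag{5}$$
With the upper signs, this follows from $\sigma_j\sigma_ie_j\equiv e_ie_j$. Multiplying on the right by $e_i$ and exchanging $i$ and $j$ gives the lower signs.

The slide is (5) with $j=i+1$. The exchange of a cap with a crossing on its right is $\sigma_{r+2}^{\pm1}\cap_i\leftrightarrow\cap_i\sigma_r^{\pm1}$, where $r\ge i$. It follows from (5) and its reversal:
$$\sigma_{r+2}^{\pm1}\,e_re_{r+1}e_{r+2}\equiv e_r\,\sigma_{r+1}^{\mp1}\,e_{r+2}\equiv e_re_{r+1}e_{r+2}\,\sigma_r^{\pm1}.$$
This proves (4).

**Step 2: extending $\Psi$.** For $k\ge1$, put $p_k=(e_ke_{k+2}\cdots e_{n-2})\,q_k$. Let $c_k:n\to k$ cap off the pairs $(k,k+1),\dots,(n-2,n-1)$. Straightening zigzags gives $[p_k]=c_ku_k$ and $u_kc_k=\mathrm{id}$. For $f:k\to k$, define
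$$\Phi(f)=\Psi(p_kf^\sharp).$$

Increasing $n$ by two inserts one $e_n$ and one $e_{n+1}$. So $\Phi(f)$ is independent of $n$, by (ii) and (iii). By (4), it depends only on the isotopy class of $f$.

Since $(\cap_i\cup_i)^\sharp\equiv e_i$, we have $[w]^\sharp\equiv w$. Also $p_k$ consists of the letters $e_k,\dots,e_{n-1}$, once each. Removing them by (ii) and (iii) gives
$$\Phi([w])=\Psi(w). \tag{6}$$

Let $f:k\to l$ and $g:l\to k$, with $k,l\ge1$. By (TL), $q_lp_l\equiv q_l$. With (3), this gives $p_kf^\sharp g^\sharp\equiv p_kf^\sharp\,p_lg^\sharp$. So (ii) implies
$$\Phi(fg)=\Phi(gf). \tag{7}$$

**Step 3: closing a strand.** Write $f\otimes1$ for $f$ with a straight strand added on the right. Let $f:k\to k$ with $k\ge2$, and put $w=p_kf^\sharp$. Then $[w]=c_kfu_k$ by (3). Straightening zigzags gives
$$(u_k\otimes1)\,[e_n]\,(c_k\otimes1)=\cap_k\cup_k .$$
Using (iii) and (6), and then (7) twice, we get
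$$\Phi(f)=\Phi([we_n])=\Phi\big((f\otimes1)\cap_k\cup_k\big)=\Phi\big(\cup_k(f\otimes1)\cap_k\big).$$
So closing the rightmost strand preserves $\Phi$. Consequently, for every word $w$ in the domain of $\Psi$, we have $\Psi(w)=\Phi(g)$ for some tangle $g:1\to1$ with the same closure as $[w]$.

A tangle $1\to1$ is determined by its closure together with the small oriented arc at which the closure is cut open. Suppose that $g,g':1\to1$ have the same unoriented closure. Take the two arcs disjoint, and isotope the link so that they lie side by side and point the same way. Cutting both gives a tangle $f:2\to2$, and we may take the arc of $g$ to be on the left. Closing the right strand of $f$ gives $g$. Closing the right strand of $\sigma_1f\sigma_1^{-1}$ gives $g'$. By (7),
$$\Phi(g)=\Phi(f)=\Phi(\sigma_1f\sigma_1^{-1})=\Phi(g').$$
This proves the proposition. ∎

**Proof of the Theorem.** By Lemma 4(b), we may assume that $D$ and $D'$ each have a singular vertex. Let $w,w'$ be their words with all vertices made free. The closures of $[w]$ and $[w']$ are $\operatorname{sm}(D)$ and $\operatorname{sm}(D')$, which are isotopic. Propositions 9 and 10 give
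$$\mathcal E(D)=\Psi(w)=\Psi(w')=\mathcal E(D').\qquad∎$$
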